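\documentclass[12pt]{article}

\usepackage{amsmath,amsfonts,amssymb,amsthm,mathrsfs}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{{\mathbb R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pip}{\varphi}
\newcommand{\Om}{\Omega}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\scal}[2]{\langle #1,#2 \rangle}
\DeclareMathOperator{\Capa}{Cap}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\esslimsup}{ess\,lim\,sup}

\begin{document}

\title{Orthogonal projections, Green functions, and the mean value
property in metric measure spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\tableofcontents

\begin{abstract}
Marola, Miranda and Shanmugalingam characterized Cheeger harmonic
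functions by a mean value property, the mean being taken with respect
to the boundary part of the Laplacian of the Green function. We give a
short proof by orthogonal projection. It includes the construction of
the Green function, and it needs no regularity of the balls. We also
give a brief proof of their Gauss--Green formula. An example shows
that the abundance of regular balls, on which their converse
statements rely, has to be assumed.
\end{abstract}

\medskip

\noindent {\it Keywords\,}: Dirichlet form, doubling measure,
Gauss--Green formula, Green function, harmonic measure, mean value
property, Newtonian space, orthogonal projection, Poincar\'e
inequality.

\section{Introduction}

On a smooth bounded domain $\Om\subset\R^n$, the Green function $G$
with pole at $x$ and the harmonic extension $H_\Om v$ of a smooth
function $v$ are related by
\begin{equation}\label{intro}
\int_\Om\nabla G\cdot\nabla v\,dy=v(x)-H_\Om v(x).
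\end{equation}
Thus the boundary part of the Laplacian of $G$ is harmonic measure,
and a function is harmonic precisely when these boundary measures
reproduce it.

Marola, Miranda and Shanmugalingam \cite[Theorems 6.1 and 6.3]{MMS}
carried this over to metric spaces with a doubling measure and a
Poincar\'e inequality. They take the Green function from \cite{HS},
where it is obtained as a subsequential limit of normalized capacitary
potentials. Its Laplacian is found as a weak limit of the Riesz
measures of its truncations. The converse to the mean value property
is derived from boundary continuity and an approximation argument of
\cite{BBS}. Later, Bj\"orn, Bj\"orn and Lehrb\"ack \cite{BBL} gave a
complete existence theory for $p$-harmonic Green functions, based on
capacitary potentials and with separate arguments for poles of zero
and of positive capacity. For local Dirichlet forms, Grigor'yan and Hu
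\cite{GH} obtain the Green function as the kernel of the Green
operator.

Our aim is to prove these two theorems of \cite{MMS}, existence
included, from Sobolev calculus and the interior regularity of
harmonic functions alone. There are two observations. First, the
truncations of $G$ are orthogonal to $H_\Om v$, so \eqref{intro} is
just the equation for $G$ \emph{inside} $\Om$, tested with
$v-H_\Om v$. Nothing has to be analyzed at the boundary. Second, let
balls $U_j$ shrink to $x$, and represent the functional
$v\mapsto H_{U_j}v(x)$ by a function $g_j$ in the energy space of
$\Om$. Then all later $g_i$ are \emph{equal} to $g_j$ outside $U_j$,
and $G$ is obtained by gluing. We therefore need no compactness
theorem for harmonic functions or for measures, no Riesz measures of
truncations, no Perron solutions and no boundary regularity. We also
prove in full the converse statement for subharmonic functions, which
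is only indicated in \cite{MMS}.

The tools are classical. Orthogonal projection as a method in
potential theory goes back to Weyl \cite{W}; see \cite{FOT} for
Dirichlet forms. Gr\"uter and Widman \cite{GW} approximate $G$ by
representing solid averages over small balls. We use harmonic averages
instead, and this makes the approximation stationary. Further sources
are named where they are used.

The main results are Theorems~\ref{thm:Green} and~\ref{thm:mean}.
Section~\ref{sect:GG}, on which they do not depend, treats the
Gauss--Green formula \cite[Theorem 5.7]{MMS}. Some statements of
\cite{MMS} need small repairs, which we point out as they occur. One
repair is substantial. It is asserted in \cite[Section 4]{MMS} that
almost every ball is regular, and the converse statements depend on
this. We prove them for any base of balls, and hence for regular balls
whenever that assertion holds. Example~\ref{ex} shows that the
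assertion can fail, and the converse statements for regular balls with
it.

\section{Preliminaries}

Throughout, $(X,d,\mu)$ is a complete geodesic metric measure space
with more than one point, $\mu$ is doubling, and $X$ supports a
$(1,2)$-Poincar\'e inequality. The last condition is weaker than the
$(1,1)$-Poincar\'e inequality. Closed bounded sets are then compact,
balls are domains, and points have measure zero.

We write $N=N^{1,2}(X,\mu)$ for the Newtonian space and fix a Cheeger
differential $d$, see \cite{C,FHK}. It is linear, obeys the Leibniz
rule, and $dv=0$ a.e.\ on every level set of $v$. Moreover
$c^{-1}g_v\le|dv|\le c\,g_v$, where $g_v$ is the minimal weak upper
gradient. Put
\[
\cE(u,v)=\int_X\scal{du}{dv}\,d\mu,\qquad \cE(v)=\cE(v,v),\qquad
\|v\|_N^2=\|v\|_2^2+\cE(v).
\]
The capacity $\Capa_2(E)$ is the infimum of $\|v\|_N^2$ over $v\in N$
with $v=1$ on $E$, and q.e.\ means outside a set of zero capacity. For
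open $U$, the space $N_0(U)$ consists of those $v\in N$ which vanish
q.e.\ outside $U$. The relative capacity $\Capa_2(E,U)$ is the infimum
of $\cE(v)$ over $v\in N_0(U)$ with $v=1$ on $E$. We call an open set
$U$ \emph{admissible} if it is bounded and $\Capa_2(X\setminus U)>0$.
All small balls are admissible.

A function $u\in N^{1,2}_{\rm loc}(U)$ is \emph{subharmonic} if
$\cE(u,v)\le0$ for all nonnegative $v\in\Lip_c(U)$. It is
\emph{superharmonic} if $-u$ is subharmonic, and \emph{harmonic} if it
is both. By a partition of unity, these properties are local.

We use the following standard facts. They are in
\cite[Chapters 1, 2, 5, 6, 8 and Appendix B]{BB}; for (P3) see also
\cite{KS}.
\begin{enumerate}
\item[(P1)] $N$ is a Hilbert space and a lattice. Inequalities between
its elements which hold a.e.\ hold q.e., and a convergent sequence has
a q.e.\ convergent subsequence. The space $\Lip_c(U)$ is dense in
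$N_0(U)$, and the approximants can be taken nonnegative, or uniformly
bounded, if the limit is so. The capacity is outer, and for compact
sets it can be computed with Lipschitz functions.
\item[(P2)] If $U$ is admissible, then $\|v\|_2^2\le C_U\,\cE(v)$ for
$v\in N_0(U)$. Hence $(N_0(U),\cE)$ is a Hilbert space.
\item[(P3)] A harmonic function $h$ in $U$ is continuous after a
change on a set of zero capacity, and
$|h(x)|\le C_{x,U}\|h\|_{L^2(U)}$ for $x\in U$. If $h\ge0$, then
$\{h=0\}$ is open.
\end{enumerate}
Harmonic functions are always taken continuous. Subharmonic functions
are normalized as usual by $u(x)=\esslimsup_{y\to x}u(y)$, which
changes them only on a set of zero capacity \cite[Chapter 8]{BB}.

\section{Harmonic extension and harmonic measure}

In this section we represent the harmonic extension by a measure. We
begin with a known lemma, cf.\ \cite[Section 2.2]{FOT} and
\cite[Section 3.1]{MMS}, and include its usual proof.

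\begin{lemma}\label{lem:ext}
Let $L$ be a bounded linear functional on $N$, and $\sigma$ a finite
signed Radon measure such that $L(v)=\int v\,d\sigma$ for
$v\in\Lip_c(X)$. Then $|\sigma|$ vanishes on sets of zero capacity,
and the equality holds for all bounded $v\in N$. If $\sigma\ge0$, it
holds for all $v\in N$.
\end{lemma}

\begin{proof}
Let $K$ be compact with $\Capa_2(K)=0$. Choose Lipschitz functions
$0\le\psi_j\le1$, equal to $1$ on $K$, with norms so small that
$\psi_j\,(1-j\dist(\cdot,K))^+\to0$ in $N$. These products tend to
$\chi_K$ pointwise, so $\sigma(K)=0$. Inner regularity gives the first
claim.

Now let $\pip_j\in\Lip_c(X)$ tend to $v$ in $N$ and q.e., hence
$|\sigma|$-a.e. For bounded $v$ use dominated convergence. If
$\sigma\ge0$, then
$\int|\pip_i-\pip_j|\,d\sigma=L(|\pip_i-\pip_j|)\to0$, so
$\pip_j\to v$ in $L^1(\sigma)$.
\end{proof}

Let $U$ be admissible and $v\in N$. By (P2), exactly one element
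$H_Uv$ of $v+N_0(U)$ is $\cE$-orthogonal to $N_0(U)$, that is,
harmonic in $U$. The operator $H_U$ is linear, it fixes exactly the
functions which are harmonic in $U$, and
\begin{equation}\label{proj}
\cE(H_Uv,w)=\cE(v,H_Uw),\qquad \cE(v)=\cE(H_Uv)+\cE(v-H_Uv).
\end{equation}
It also preserves order. Indeed, if $v\ge0$, then $\psi=(-H_Uv)^+$
lies in $N_0(U)$, so $\cE(\psi)=-\cE(H_Uv,\psi)=0$.

\begin{lemma}\label{lem:hm}
For $x\in U$ the functional $v\mapsto H_Uv(x)$ is bounded on $N$, and
there is a Radon probability measure $\nu_U^x$ on $\partial U$, the
harmonic measure, such that
\begin{equation}\label{hm}
H_Uv(x)=\int_{\partial U}v\,d\nu_U^x\qquad\text{for all }v\in N.
\end{equation}
\end{lemma}

\begin{proof}
By (P2) and \eqref{proj} we have $\|H_Uv\|_2\le C\|v\|_N$, so the
functional is bounded by (P3). Being positive, it is given on
$\Lip_c(X)$ by a Radon measure. If $v\in\Lip_c(X\setminus\partial U)$,
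then $H_Uv=v\chi_{X\setminus U}$, and if $v=1$ on $\overline U$, then
$H_Uv=v$. So the measure is carried by $\partial U$ and has mass one.
Now apply Lemma~\ref{lem:ext}.
\end{proof}

\section{Normal traces and the Gauss--Green formula}\label{sect:GG}

Let $B=B_r(x_0)$, and let $P=|D\chi_B|$ be its perimeter measure,
which is carried by $\partial B$. If $B$ is \emph{regular} in the
sense of \cite[Definition 4.3]{MMS}, then by definition
\begin{equation}\label{mink}
P(X)=\lim_{\eps\to0}\frac{\mu(B\setminus B_{r-\eps}(x_0))}{\eps}<\infty,
\end{equation}
and there are $\eps_j\to0$ such that $g_{u_j}\mu\to P$ weakly, where
\[
u_j=\min\{1,(r-d(x_0,\cdot))^+/\eps_j\}.
\]
We shall not use the remaining condition of that definition.

For open $\Om$, the class $\mathcal{DM}^\infty(\Om)$ consists of the
bounded, square integrable vector fields $F$ on $\Om$ for which there
is a finite signed Radon measure $\diver F$ with
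$\int v\,d\diver F=-\int\scal F{dv}\,d\mu$ for all $v\in\Lip_c(\Om)$.

The next proof keeps the inner approximation of \cite{MMS}. The
construction of a boundary measure, its localization and the proof of
its absolute continuity are replaced by one use of duality. Bounded
traces on regular domains were obtained in \cite{BCM} from the same
approximation, and we claim no more here than a shortening.

\begin{theorem}\label{thm:GG}
Let $F\in\mathcal{DM}^\infty(\Om)$, and let $B$ be a regular ball with
$\overline B\subset\Om$. There is a unique $\theta\in L^\infty(P)$,
the interior normal trace of $F$, such that
\begin{equation}\label{GG}
\int_Bf\,d\diver F+\int_B\scal F{df}\,d\mu=\int_{\partial B}f\theta\,dP
\end{equation}
for all $f\in N^{1,2}(\Om)\cap L^\infty(\Om)$.
\end{theorem}

\begin{proof}
For $f\in\Lip_c(X)$, call the left-hand side $\Lambda(f)$ and test the
definition of $\diver F$ with $u_jf$. Since $u_j\to\chi_B$ boundedly
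at every point,
\[
|\Lambda(f)|=\lim_{j\to\infty}\Big|\int f\scal F{du_j}\,d\mu\Big|
\le c\,\|F\|_\infty\int|f|\,dP.
\]
As $\Lip_c(X)$ is dense in $L^1(P)$, a unique $\theta\in L^\infty(P)$
satisfies \eqref{GG} for these $f$. Apply Lemma~\ref{lem:ext} to
$L(f)=\int_B\scal F{df}\,d\mu$ and $\sigma=\theta P-\chi_B\diver F$,
whose two terms are mutually singular. This gives \eqref{GG} for
bounded $f\in N$. A general $f$ is reduced to this case by a cutoff in
$\Lip_c(\Om)$ equal to $1$ near $\overline B$.
\end{proof}

Here and below we read the condition $B\subset\Om$ of \cite{MMS} as
$\overline B\subset\Om$, so that functions on $\Om$ are defined on
$\partial B$.

\section{Green functions and the mean value property}

Let $\Om$ be an admissible domain and $x\in\Om$. We call
$G:X\to[0,\infty]$ a \emph{Green function} of $\Om$ with pole at $x$
if
\begin{enumerate}
\item[(G1)] $G$ is positive and harmonic in $\Om\setminus\{x\}$;
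\item[(G2)] $G=0$ outside $\Om$, and
$G\in N^{1,2}(X\setminus\overline B_\eps(x))$ for all $\eps>0$;
\item[(G3)] $\lim_{y\to x}G(y)=G(x)=\sup G$;
\item[(G4)] $\Capa_2(\{G\ge b\},\{G>a\})=1/(b-a)$ for $0<a<b<G(x)$.
\end{enumerate}
For $0\le b<G(x)$ the truncation $G_b=\min\{G,b\}$ equals $b$ near
$x$, and so belongs to $N_0(\Om)$. As $dG$ may fail to be square
integrable, we set
\begin{equation}\label{pv}
\cE(G,v)=\lim_{b\nearrow G(x)}\cE(G_b,v)
\end{equation}
when the limit exists. This equals $\int_X\scal{dG}{dv}\,d\mu$
whenever the integrand is integrable, for instance when $v\in N$ is
constant near $x$.

We first show that (G4) is the equation for $G$ inside $\Om$. The flux
constant $\lambda$ below comes from Serrin \cite{Se}, as in
\cite{MMS}. For level set identities like (ii), see
\cite[Section 3]{BBL}.

\begin{lemma}\label{lem:flux}
If $G$ satisfies {\rm(G1)--(G3)}, then there is a constant $\lambda$
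such that
\begin{enumerate}
\item[\rm(i)] $\cE(G,v)=\lambda v(x)$ for all $v\in N_0(\Om)$
continuous at $x$;
\item[\rm(ii)] $\Capa_2(\{G\ge b\},\{G>a\})=\lambda/(b-a)$ for
$0\le a<b<G(x)$.
\end{enumerate}
In particular, {\rm(G4)} holds if and only if $\lambda=1$.
\end{lemma}

\begin{proof}
Fix $0<s<G(x)$. If $v\in N_0(\Om)$ is constant near $x$, then
$v-v(x)G_s/s$ vanishes near $x$, and is therefore orthogonal to $G$.
This proves (i) for such $v$, with $\lambda=\cE(G_s)/s$.

Let $T=(G_b-G_a)/(b-a)$. Every competitor $v$ for the capacity in (ii)
equals $1$ near $x$ and has $dv=0$ a.e.\ outside $\{a<G<b\}$. Hence
$\cE(T,v)=\lambda/(b-a)$. Since $T$ is itself a competitor, it is
orthogonal to $v-T$. So $T$ is the minimizer, and (ii) follows.

Take $a=0$. For $0\le\pip\in N_0(\Om)$ and $t>0$, minimality gives
\[
\cE(G_b)\le\cE(\min\{G_b+t\pip,b\})\le\cE(G_b+t\pip),
\]
and so $\cE(G_b,\pip)\ge0$. Now let $v\in N_0(\Om)$ be continuous at
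$x$, and let $\eps>0$. Choose $\eta\in\Lip_c(\Om)$ with
$0\le\eta\le1$, equal to $1$ near $x$ and supported where
$|v-v(x)|\le\eps$. Then $v$ lies between the two functions
$v_\pm=(1-\eta)v+\eta\,(v(x)\pm\eps)$, which are constant near $x$.
Thus $\cE(G_b,v)$ lies between the numbers $\cE(G_b,v_\pm)$, and these
tend to $\lambda(v(x)\pm\eps)$. This proves (i).
\end{proof}

\begin{theorem}\label{thm:Green}
An admissible domain $\Om$ has exactly one Green function $G$ with
pole at $x\in\Om$. For every $v\in N$ which is continuous at $x$,
\begin{equation}\label{main}
\cE(G,v)=v(x)-\int_{\partial\Om}v\,d\nu_\Om^x.
\end{equation}
Thus the measure-valued Laplacian of $G$ is $\nu_\Om^x-\delta_x$. Its
boundary part is the harmonic measure, a probability measure on
$\partial\Om$ which belongs to the dual of $N$. Moreover,
$G(x)=\infty$ if and only if $\Capa_2(\{x\})=0$.
\end{theorem}

\begin{proof}
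\emph{The identity.} Let $G$ be a Green function. Each $G_b$ is
orthogonal to $H_\Om v$, and $v-H_\Om v\in N_0(\Om)$ is continuous at
$x$. By Lemma~\ref{lem:flux},
\[
\cE(G,v)=\cE(G,v-H_\Om v)=v(x)-H_\Om v(x),
\]
which is \eqref{main} by Lemma~\ref{lem:hm}.

\emph{Existence.} Let $U_0=\Om$ and $U_j=B_{r/j}(x)$ for $j\ge1$,
where $\overline U_1\subset\Om$, and write $H_j=H_{U_j}$. By
Lemma~\ref{lem:hm} and (P2) there is a unique $g_j\in N_0(\Om)$ with
\begin{equation}\label{gj}
\cE(g_j,v)=H_jv(x)\qquad\text{for all }v\in N_0(\Om).
\end{equation}
Clearly $g_0=0$. If $v$ is constant on $U_j$, the right-hand side is
$v(x)$. Hence $g_j$ is harmonic in $\Om\setminus\overline U_j$, and
$g_1\ne0$. For $i>j$ and $v\in N_0(\Om)$,
\[
\cE(H_jg_i,v)=\cE(g_i,H_jv)=H_iH_jv(x)=H_jv(x),
\]
so $g_j=H_jg_i$. In other words, $g_j$ is harmonic in $U_j$ and
$g_i=g_j$ q.e.\ outside $U_j$. Also $g_j\le g_i$, because
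$\psi=(g_j-g_i)^+\in N_0(U_j)$ satisfies
\[
\cE(\psi)=\cE(g_j-g_i,\psi)=-H_i\psi(x)\le0.
\]

We can therefore define $G\ge0$ on $X\setminus\{x\}$ by setting
$G=g_j$ in $\Om\setminus\overline U_j$ for all $j$, and $G=0$ outside
$\Om$. It is harmonic in $\Om\setminus\{x\}$, satisfies (G2), and
\begin{equation}\label{const}
\int_X\scal{dG}{dv}\,d\mu=v(x)
\qquad\text{if $v\in N_0(\Om)$ is constant near $x$.}
\end{equation}

Put $G(x)=m:=\sup_jg_j(x)$. By \eqref{gj} we have $g_j(x)=\cE(g_j)$,
so $m>0$. Since $G\ge g_j$ and $g_j$ is continuous near $x$, we get
$\liminf_{y\to x}G(y)\ge m$. For (G3) it remains to show that
$G\le m$ when $m<\infty$. In that case $(g_j)$ is bounded in
$N_0(\Om)$, so its a.e.\ limit $G$ agrees a.e.\ with some
$g\in N_0(\Om)$ with $\cE(g)\le m$. For $0<b<m$, formula \eqref{const}
gives $\cE(G_b)=b$. Hence
\[
\|(G-b)^+\|_2^2\le C_\Om\,\cE((g-b)^+)
=C_\Om\big(\cE(g)-\cE(G_b)\big)\le C_\Om(m-b),
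\]
and we let $b\nearrow m$.

The zero set of $G$ in $\Om$ is relatively closed, omits $x$, and is
open by (P3). It is thus empty, which gives (G1). Finally, (G4)
follows from \eqref{const} and Lemma~\ref{lem:flux}.

\emph{Uniqueness.} Let $0\le f\in L^2(\Om)$ vanish near $x$, and let
$v\in N_0(\Om)$ satisfy $\cE(v,\pip)=\int f\pip\,d\mu$ for
$\pip\in N_0(\Om)$. Then $v$ is harmonic near $x$, so every Green
function has $\int Gf\,d\mu=\cE(G,v)=v(x)$. This determines $G$ a.e.,
and by continuity everywhere.

\emph{The value at the pole.} If $G(x)=\infty$, then
$\cE(G_b/b)=1/b\to0$, and $\Capa_2(\{x\})=0$ by (P2). If
$G(x)<\infty$, then Lemma~\ref{lem:flux} and the Cauchy--Schwarz
inequality give $v(x)^2\le G(x)\cE(v)$ for $v\in\Lip_c(\Om)$, so
$\Capa_2(\{x\})>0$.
\end{proof}

\begin{remark}
Theorem~\ref{thm:Green} is \cite[Theorem 6.1]{MMS}, where $\nu_\Om^x$
is denoted by $\nu^G_\Om$. The differences in formulation are all
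forced.

(a) Formula \eqref{main} is printed there with the opposite sign. The
choice $v=G_b$ decides the sign.

(b) The pairing has to be understood as in \eqref{pv}, which is also
how it arises in the proof in \cite{MMS}. The integral is not
absolutely convergent if $X=\R^3$ and $v(y)=|y|\sin(1/|y|)$ near
$x=0$.

(c) A bounded domain which is not admissible has no Green function
\cite[Theorem 1.3]{BBL}.

(d) The definition in \cite{MMS} also asks that $G(x)=\infty$ and that
$G$ tend to zero at every boundary point. The first is impossible in
$\R$, and the second in a punctured disc. Whenever a function with all
the properties listed there exists, its extension by zero satisfies
(G1)--(G4); for (G2), approximate it by $(G-\eps)^+$. By uniqueness it
is our $G$.
\end{remark}

We come to the mean value property. In the next theorem all balls are
admissible and have their closures in $\Om$. The measure $\nu_B^x$ is
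the boundary part of the Laplacian of the Green function of $B$ with
pole at $x$.

\begin{theorem}\label{thm:mean}
Let $\Om\subset X$ be open and $u\in N^{1,2}_{\rm loc}(\Om)$.
\begin{enumerate}
\item[\rm(1)] If $u$ is harmonic, then for every ball $B$ and every
$x\in B$,
\begin{equation}\label{mv}
u(x)=\int_{\partial B}u\,d\nu_B^x.
\end{equation}
\item[\rm(2)] If \eqref{mv} holds a.e.\ in each ball of a family which
covers $\Om$, then $u$ is harmonic.
\item[\rm(3)] If $u$ is subharmonic, then for every ball $B$ and every
$x\in B$,
\begin{equation}\label{smv}
u(x)\le\int_{\partial B}u\,d\nu_B^x.
\end{equation}
\item[\rm(4)] If \eqref{smv} holds a.e.\ in each ball of a family
$\mathscr B$ which is a base for the topology of $\Om$, then $u$ is
subharmonic.
\end{enumerate}
With the inequality reversed, {\rm(3)} and {\rm(4)} hold for
superharmonic functions.
\end{theorem}

\begin{proof}
When working in a fixed ball we may assume that $u\in N$, after
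multiplying by a cutoff equal to $1$ near its closure. By
Theorem~\ref{thm:Green} and \eqref{hm}, the integral in \eqref{mv} and
\eqref{smv} is $H_Bu(x)$. Since $u=H_Bu$ exactly when $u$ is harmonic
in $B$, we obtain (1) and (2).

If $u$ is subharmonic, then $\psi=(u-H_Bu)^+\in N_0(B)$ has
$\cE(\psi)=\cE(u,\psi)\le0$. So $u\le H_Bu$ a.e., and hence everywhere
in $B$, as $H_Bu$ is continuous there. This is (3).

For (4) it suffices to show that $u$ is subharmonic in a given ball
$D$. We first claim that
\begin{equation}\label{allU}
u\le H_Uu\qquad\text{for every open }U\subset D.
\end{equation}
By (P2) and \eqref{proj}, $\cE$ has a unique minimizer $v$ in the
closed convex set $\{v\in u+N_0(U):v\ge u\}$. If $B\in\mathscr B$ and
$B\subset U$, then $H_Bv\ge H_Bu\ge u$. So $H_Bv$ lies in the same set
and has no larger energy, whence $H_Bv=v$. These balls cover $U$.
Thus $v=H_Uu$, and \eqref{allU} follows.

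Next, for $k>0$ let $w=w_k\in N_0(D)$ be the solution of
\begin{equation}\label{res}
\cE(w,\pip)+k\int w\pip\,d\mu=\cE(u,\pip)
\qquad\text{for all }\pip\in N_0(D).
\end{equation}
We show that $w\le0$. Let $U\subset D$ be an open set containing
$D\cap\{w>0\}$, and put $\psi=(w+H_Uu-u)^+$. Then $\psi\in N_0(U)$,
and $\psi\ge w^+$ by \eqref{allU}. Since $H_Uu$ is orthogonal to
$\psi$,
\[
C_D^{-1}\|\psi\|_2^2\le\cE(\psi)=\cE(w-u,\psi)=-k\int w\psi\,d\mu
\le k\|w^-\|_{L^2(U)}\|\psi\|_2.
\]
Therefore $\|w^+\|_2\le kC_D\|w^-\|_{L^2(U)}$. By the outer regularity
of $\mu$, we can choose $U$ so that the right-hand side is arbitrarily
small. So $w\le0$.

Taking $\pip=w_k$ in \eqref{res} gives
$\cE(w_k)+k\|w_k\|_2^2\le\cE(u)$, so $w_k\to0$ weakly in $N_0(D)$ as
$k\to\infty$. For $0\le\pip\in N_0(D)$, equation \eqref{res} now
yields $\cE(u,\pip)\le\cE(w_k,\pip)\to0$. This proves (4). For
superharmonic functions, consider $-u$.
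\end{proof}

\begin{remark}
The proof of \eqref{allU} is a variational form of Poincar\'e's
sweeping. The step after it is an $L^2$ version of the classical
passage from the complete maximum principle to a resolvent inequality,
cf.\ \cite{Hunt}. A probabilistic counterpart of (3) and (4) is due to
Chen and Kuwae \cite{CK}.
\end{remark}

\begin{remark}
Parts (1) and (3) apply in particular to regular balls. If almost
every ball about each point is regular, as is asserted in \cite{MMS},
then the regular balls form a base, and (2) and (4) give the rest of
\cite[Theorem 6.3]{MMS}. Also, by \eqref{hm}, $\nu_B^x$ is the
harmonic measure of \cite{BBS}. The Poisson kernel defined there is
thus $d\nu_B^x/d\nu_B^{x_0}$, the ratio of the boundary measures of
two Green functions.
\end{remark}

We close by showing that a hypothesis on the supply of regular balls
cannot be omitted. The assertion just mentioned is derived in
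\cite{MMS} from the equality $|Du|=g_u\mu$ for Lipschitz $u$. This
equality fails on a weighted line \cite[Section 4]{HKLL}, and we use a
planar version of that weight.

\begin{example}\label{ex}
Let $A\subset\R$ be open, dense and of finite length, and put
$S=(A\times\R)\cup(\R\times A)$. Give $X=\R^2$ the Euclidean metric
and the measure $d\mu=(2-\chi_S)\,dy$. This measure is doubling and
supports a $(1,1)$-Poincar\'e inequality.

Every disc $B$ of radius $r$ has perimeter at most $8r$. Indeed, take
a fine grid of horizontal and vertical lines contained in $S$. The
union of the cells inside $B$ has a boundary of length at most $8r$,
near which the weight is $1$. These unions tend to $B$ in measure, and
perimeter is lower semicontinuous.

Let $Z$ be the closed set of those $t\in\R$ for which
$|A\cap(t-s,t+s)|\le\delta s$ for all $s>0$. By the Hardy--Littlewood
maximal inequality, $\R\setminus Z$ has finite length. Suppose that
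$B$ meets $Z\times Z$. Then each coordinate projection of $B$ meets
$A$ in length at most $2\delta r$. Arc length on a circle projects to
an absolutely continuous measure. So, if $\delta$ is a small absolute
constant, at most a quarter of each concentric circle with radius in
$(r/2,r)$ lies in $S$. The lower limit of the quotient in \eqref{mink}
is then at least $2\cdot\frac34\cdot2\pi r>8r$. Hence no regular ball
meets $Z\times Z$.

Now take a disc $\Om$ which meets $Z\times Z$ in positive measure. Put
$W=\Om\setminus(Z\times Z)$ and $u=H_W(\dist(\cdot,X\setminus\Om))$.
Every regular ball $B\subset\Om$ lies in $W$, so $H_Bu=u$ and
\eqref{mv} holds in $B$. But $H_\Om u=0$, while $u>0$ a.e.\ on
$\Om\setminus W$. Thus $u$ is not harmonic, or even subharmonic, in
$\Om$.
\end{example}

\end{document}
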